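\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,algorithmic,cite}

\def\GF{\mathsf{GF}}
\def\EE{\mathsf{E}}
\def\Var{\mathsf{Var}}
\def\prob{\mathsf{Prob}}
\def\linsp{\mathsf{span}}
\def\vv{\mathbf{v}}
\def\w{\mathbf{w}}
\def\y{\mathbf{y}}
\def\z{\mathbf{z}}
\def\uu{\mathbf{u}}
\def\PP{\mathcal{P}}
\def\eps{\varepsilon}
\def\avg#1{\langle #1\rangle}
\def\algtop#1{\vspace{.3cm}\hrule\vspace{.1cm}\noindent{\sc #1}\par}
\def\algbot{\vspace{.05cm}\hrule\vspace{.3cm}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Order-Optimal Delay of Online Network Coding over 1-to-$K$ Broadcast Packet Erasure Channels with Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Packets arrive at a source at rate $\lambda$ and must be delivered, in order, to each of $K$ receivers over a broadcast packet erasure channel with success probability $\mu$ and per-slot feedback. With one receiver, retransmission gives a mean delay of order $1/(\mu-\lambda)$. Sundararajan, Shah, M\'edard, and Sadeghi conjectured that online network coding attains the same order for any number of receivers. For $K\geq3$, the order previously established was $1/(\mu-\lambda)^2$.

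We prove the conjecture and go beyond it. We show that: (i) As $\lambda\uparrow\mu$, the optimal in-order delay multiplied by $\mu-\lambda$ lies between the absolute constants $1/8$ and $e$, for every $K\geq2$ and every $\mu$. The lower bound holds for nonlinear codes as well. (ii) The particular coding rule for which the conjecture was posed has delay of order $1/(\mu-\lambda)$. (iii) If packets may be used out of order, then a binary, instantly decodable code has the single-receiver delay up to a factor $1+o(1)$, for every $K$. The upper bounds adapt the code alignment and packet evolution ideas that Wang introduced for the capacity of multiple unicast sessions. Here all receivers want the same stream, and the role of a private session is played by the part of the stream that each receiver needs first.
\end{abstract}

\section{Introduction}

On a single erasure link with feedback, Automatic Repeat reQuest (ARQ) is optimal in throughput and in delay at once. This is no longer so when one stream is broadcast to several receivers, because a retransmission is useless to those who already have the packet. Linear network coding restores the throughput. Its cost is delay, since a receiver may have to collect many equations before it can solve for the packet it needs next.

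Sundararajan, Shah, and M\'edard posed this conflict as a queueing problem \cite{SSM08a,SSM08b}. Packets arrive at rate $\lambda$, each receiver hears a transmission with probability $\mu$, and the load is $\rho=\lambda/\mu$. ARQ with one receiver has mean delay $\Theta(1/(1-\rho))$. A coded receiver that decodes only when it has caught up with the source has mean delay $\Theta(1/(1-\rho)^2)$. The question is whether feedback lets a broadcast code recover the order of ARQ. On the basis of simulations, a positive answer was conjectured for three receivers in \cite{SSM08b} and for any number of receivers in \cite{SSM09,SSMS17}. To our knowledge, it has not been proven for any $K\geq3$.

A separate line of work studies the same channel when the receivers want independent messages. Wang \cite{Wang10} obtained capacity results for that problem through {\em packet evolution} (PE) schemes; see also \cite{GGT10}. The key idea of \cite{Wang10} is {\em code alignment}: a receiver can cancel an overheard linear combination without decoding its terms. The source therefore lets each coding vector evolve, and keeps track of the receivers for which that vector is {\em non-interfering}. Delay and multicast traffic are not treated in \cite{Wang10}.

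We use this idea to settle the delay question. Our contributions are: (i) Upper and lower bounds on the optimal in-order delay that match, as $\rho\to1$, within a factor independent of both $K$ and $\mu$; (ii) A proof of the conjecture for the coding rule of \cite{SSM09}; and (iii) The exact leading constant of the optimal out-of-order delay, together with a binary, instantly decodable code that attains it.

The link between the two problems is as follows. Near capacity, the receivers lag behind the source by different amounts, so each has a different urgent demand. We treat these demands as unicast sessions and let them ride on a packet that their receivers have already overheard. For (iii) we use a second idea of \cite{Wang10}, the reduction of code design to a time-slot-packing problem, and we solve the multicast version of that problem for all $K$.

Section~\ref{sec:setting} gives the model, the earlier results, and an example. Section~\ref{sec:main} states the main results and proves the converse. Section~\ref{sec:scheme} describes the new PE scheme. Section~\ref{sec:quantify} proves the achievability results, and Section~\ref{sec:discussion} discusses their scope. Section~\ref{sec:conclusion} concludes.

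\section{Problem Setting \& Existing Results\label{sec:setting}}

\subsection{The Broadcast Channel With Random Arrivals}

Write $[K]=\{1,\cdots,K\}$. A source serves receivers $d_1,\cdots,d_K$, where $K\geq2$. Fix $0<\lambda<\mu<1$ and put
\[
p=1-\mu,\qquad \eps=\mu-\lambda=\mu(1-\rho).
\]
At the start of slot $t=1,2,\cdots$, a packet arrives if $a(t)=1$. The source then sends one symbol of $\GF(q)$. Receiver $d_k$ obtains it if $b_k(t)=1$ and sees an erasure otherwise. The $a(t)$ and $b_k(t)$ are mutually independent Bernoulli variables with means $\lambda$ and $\mu$. The source learns all $b_k(t)$ before slot $t+1$. The packets $X_1,X_2,\cdots$ are independent and uniform on $\GF(q)$.

The {\em history} consists of the arrival and erasure indicators so far, and a public random seed. A {\em scheme} chooses each transmitted symbol as a function of the history and of the packets that have arrived. The receivers are given the history. For linear schemes it suffices to give them the coding vectors, as in \cite{SSMS17}.

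For a linear scheme, $\delta_j$ denotes the coding vector of $X_j$. The {\em knowledge space} $\Omega_k$ is the span of the vectors that $d_k$ has received. A vector outside $\Omega_k$ is {\em innovative} for $d_k$.

\subsection{Delivery Delay And Decoding Delay}

Receiver $d_k$ has {\em decoded} a packet if, for the given history, that packet is a function of the symbols $d_k$ has received. The packet is {\em delivered} once it and all earlier packets are decoded. Let $U_k(t)$ and $\tilde U_k(t)$ count the packets that have arrived but are, respectively, undelivered and undecoded at the end of slot $t$.

\begin{definition}
The {\em delivery delay} of $d_k$ is
\[
D_k=\limsup_{n\to\infty}\frac1{\lambda n}\sum_{t=1}^n\EE U_k(t).
\]
The {\em decoding delay} $\tilde D_k$ is defined in the same way from $\tilde U_k$. We write $D^*$ and $\tilde D^*$ for the infima of $\max_kD_k$ and $\max_k\tilde D_k$ over all $q$ and all schemes.
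\end{definition}

The sum $\sum_{t\leq n}U_k(t)$ is the total time that packets have waited by slot $n$. Thus $D_k$ is the mean delay per packet.

\subsection{Existing Results\label{subsec:existing}}

If $d_k$ were alone, ARQ would leave it the backlog
\[
Q_k(t)=\left(Q_k(t-1)+a(t)-b_k(t)\right)^+,\qquad Q_k(0)=0.
\]
This is a birth--death chain whose mean increases to $\lambda p/\eps$. Under any scheme, $d_k$ can decode at most as many of the packets arriving in an interval $(\tau,t]$ as it receives symbols in that interval. Maximizing over $\tau$ gives $\tilde U_k(t)\geq Q_k(t)$, and hence the standard bound \cite{SSMS17}
\begin{align}
D_k\geq\tilde D_k\geq p/\eps.\label{eq:arq}
\end{align}

A linear scheme has the {\em innovation guarantee} if each transmission is innovative for every receiver that lacks some packet. The rank deficit of $d_k$ then equals $Q_k(t)$. Everything is delivered whenever $Q_k(t)=0$, which yields $D_k=O(\eps^{-2})$ \cite{SSM08a,SSMS17}.

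For $K=2$, the scheme of \cite{DFT07} has the innovation guarantee and decodes a packet at every innovative reception. It therefore attains $\tilde D_k=p/\eps$. The same paper shows that these two properties are incompatible for $K=3$. In a related model with deadlines, instantly decodable codes were shown to be asymptotically throughput optimal for $K\leq3$ \cite{LWL11}. At a fixed load, moving-window codes have delay bounded in $K$ \cite{Wu14}.

The conjecture for general $K$ concerns the following rule of \cite{SSM09}, called coding scheme~B in \cite{FSM14}. The {\em request} of a receiver is the index of its oldest undecoded packet, if it has one.

\algtop{The Newest-First Rule}
\begin{algorithmic}[1]
\STATE Let $u_1>\cdots>u_m$ be the distinct requests. Set $\vv\leftarrow0$.
\FOR{$i=1,\cdots,m$}
\STATE Set $\vv\leftarrow\vv+c\,\delta_{u_i}$. Here $c$ is the first field element, in a fixed order starting from $0$, that makes the result innovative for all receivers with request $u_i$.
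\ENDFOR
\STATE Send the packet with coding vector $\vv$.
\end{algorithmic}
\algbot

Each receiver excludes at most one value of $c$, and for $i=1$ only $0$ is excluded, so $q\geq K$ suffices. Later steps add only packets that the receiver has decoded, so the rule has the innovation guarantee. It is conjectured in \cite{SSM09,SSMS17} that its delivery delay is $O(1/(1-\rho))$ for every $K$. The rule is studied further in \cite{FSM14} by approximation and simulation. That work calls the deliveries to non-leading receivers {\em coefficient-based} and observes that they matter considerably.

We will use the following classical inequality.

\begin{theorem}[Kingman \cite{Kingman62}]\label{thm:kingman}
If $\xi_1,\xi_2,\cdots$ are i.i.d.\ with negative mean and finite variance, then
\[
\EE\sup_{n\geq0}\sum_{i=1}^n\xi_i\leq\frac{\Var\,\xi_1}{2|\EE\xi_1|}.
\]
\end{theorem}

\subsection{An Example Of Code Alignment For Delay\label{subsec:example}}

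Let $K=3$, and suppose four packets have arrived. Receiver $d_1$ lacks only $X_4$, receiver $d_2$ lacks only $X_2$, and $d_3$ has nothing. The source sends $[X_2+X_4]$, and only $d_3$ hears it.

{\bf Without alignment:} If $d_3$ discards this undecodable packet, a reception is wasted. A stable system can waste at most $\eps$ receptions per slot. If $d_3$ keeps the packet and the source continues with generic combinations, then $d_3$ delivers nothing until it has four equations.

{\bf With alignment:} The source sends $[X_2+X_4]+X_1$. This serves $d_1$ and $d_2$ as before, since both know $X_1$. Receiver $d_3$ cancels the bracket and delivers $X_1$. The overheard packet thus lets $d_3$ spend a reception on its oldest data at no cost to the others.

The newest-first rule makes exactly this choice, and such events will suffice to prove the conjecture. However, the probability that a packet reaches just one given receiver is exponentially small in $K$. A typical packet reaches about $\mu K$ receivers. They need different old data, and what is added for one of them interferes with the rest. A bound independent of $K$ requires that these additions be aligned too.

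\section{The Main Results\label{sec:main}}

We first bound the delay of the best scheme. We then turn to two restricted classes of codes.

\subsection{Delay Results For General Codes}

All limits below are taken with $K$ and $\mu$ fixed.

\begin{proposition}\label{prop:lower}
For every $K\geq2$ and $\mu\in(0,1)$,
\[
\liminf_{\lambda\uparrow\mu}\ (\mu-\lambda)D^*\geq\max(p,1/8).
\]
\end{proposition}

\begin{IEEEproof}
The bound $p$ is \eqref{eq:arq}. For the other bound, we show that two receivers must drift apart, and that the one behind must then have many undelivered packets.

Take any scheme with $D_1,D_2<\infty$. There is a sequence $n\to\infty$ along which $\EE[U_1(n)+U_2(n)]$ is bounded. Let $\avg{\cdot}$ denote the expectation averaged over $t\in[n]$. The $o(1)$ terms refer to this sequence.

Let $H_k(t)$ be the base-$q$ entropy of the symbols received by $d_k$ up to slot $t$, computed with the history fixed. Then
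\[
H_k(t)=H_k(t-1)+b_k(t)\iota_k(t),
\]
where $\iota_k(t)\in[0,1]$ is determined before the erasures of slot $t$. If $\Lambda(t)$ packets have arrived, then
\[
\Lambda(t)-U_k(t)\leq H_k(t)\leq\Lambda(t).
\]
Put $\Delta=H_1-H_2$ and $\omega=2-\iota_1-\iota_2$. It follows that $\EE|\Delta(n)|$ is bounded and that $\mu\avg{\omega}=2\eps+o(1)$.

Fix $x\geq0$. Let $f$ be the convex function with $f(0)=0$ whose derivative at $y$ is $y$ clipped to $[-x-1,x+1]$. For $|\xi|\leq1$,
\[
f(y+\xi)-f(y)\geq f'(y)\xi+\tfrac12\xi^2\,1_{\{|y|\leq x\}}.
\]
Apply this to the increment $\xi=b_1\iota_1-b_2\iota_2$ of $\Delta$. Its conditional mean is at most $\mu\omega$ in absolute value. Its conditional variance is $\mu p(\iota_1^2+\iota_2^2)\geq2\mu p(1-\omega)$. Averaging over $t$ gives
\[
\mu p\avg{1_{\{|\Delta|\leq x\}}}\leq2\eps(x+2)+o(1),
\]
uniformly for bounded $x$. For small $\eps$, let $x_0=\mu p/(2\eps)-2>0$. Integrating the resulting lower bound on $\avg{1_{\{|\Delta|>x\}}}$ over $[0,x_0]$, we obtain
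\begin{align}
\avg{|\Delta|}\geq\frac{\eps x_0^2}{\mu p}-o(1).\label{eq:apart}
\end{align}

Now fix $t$. Let $\tau$ be the slot just before the arrival of the oldest packet undelivered at $d_2$, with $\tau=t$ if there is none. Receiver $d_2$ knows all packets that arrived by slot $\tau$, and hence all symbols sent by then. The observations of $d_1$ are therefore a function of those of $d_2$ and of the symbols in $(\tau,t]$ that reached $d_1$ but not $d_2$. Exactly $U_2(t)$ packets arrived in $(\tau,t]$. So, for any fixed $\theta>p$,
\begin{align*}
\Delta(t)&\leq\sum_{\tau<i\leq t}b_1(i)(1-b_2(i))\leq\theta U_2(t)+Z(t),\\
Z(t)&=\max_{\tau'\leq t}\sum_{\tau'<i\leq t}\left[b_1(i)(1-b_2(i))-\theta a(i)\right].
\end{align*}
The summands have mean $\mu p-\theta\lambda$, which tends to a negative limit as $\lambda\uparrow\mu$. By Theorem~\ref{thm:kingman}, $\EE Z(t)\leq C$ for all small $\eps$, where $C$ depends only on $\theta$ and $\mu$. The same argument bounds $-\Delta$, so
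\[
\avg{|\Delta|}\leq\theta\lambda(D_1+D_2)+2C+o(1).
\]
Together with \eqref{eq:apart}, this gives $\liminf\eps D^*\geq p/(8\theta)$. Let $\theta\downarrow p$.
\end{IEEEproof}

To state the upper bound, define
\[
r=\lceil1/\mu\rceil-1,\qquad c(\mu)=\frac1{r\mu p^{r-1}}.
\]
In particular, $c(\mu)=1/\mu$ when $\mu\geq1/2$.

\begin{proposition}\label{prop:upper}
For every $K\geq2$ and $\mu\in(0,1)$, linear schemes achieve
\[
\limsup_{\lambda\uparrow\mu}\ (\mu-\lambda)D^*\leq c(\mu)<e.
\]
\end{proposition}

\begin{corollary}
For every $K\geq2$ and $\mu\in(0,1)$, as $\lambda\uparrow\mu$,
\[
\frac{1/8-o(1)}{\mu-\lambda}\leq D^*\leq\frac{e}{\mu-\lambda}.
\]
\end{corollary}

\subsection{Delay Results For Two Classes Of Codes}

The next result proves the conjecture for the rule for which it was posed. The bound holds at every load.

\begin{proposition}\label{prop:newest}
For all $K\geq2$ and $0<\lambda<\mu<1$, the newest-first rule has
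\[
D_k\leq\frac{2}{(1-\lambda)\mu^2p^{K-1}}\left(1+\frac{p\rho}{1-\rho}\right).
\]
Hence $D_k=\Theta(1/(1-\rho))$ as $\rho\to1$ with either $\lambda$ or $\mu$ fixed.
\end{proposition}

\begin{definition}
A scheme is {\em binary and instantly decodable} if each transmission is an XOR of packets, of which every receiver lacks at most one.
\end{definition}

\begin{proposition}\label{prop:idnc}
For every $K\geq2$ and $\mu\in(0,1)$, there is a binary, instantly decodable scheme, not depending on $\lambda$, whose decoding delays are finite for all $\lambda<\mu$ and satisfy
\[
\tilde D_k\leq p/\eps+O(\eps^{-1/2})\quad\text{as }\lambda\uparrow\mu.
\]
Consequently $\lim_{\lambda\uparrow\mu}(\mu-\lambda)\tilde D^*=1-\mu$.
\end{proposition}

So the three-receiver obstruction of \cite{DFT07} costs no throughput and, to leading order, no decoding delay.

\section{The Streaming Packet Evolution Scheme\label{sec:scheme}}

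\subsection{Description Of The Scheme}

{\bf Frames and cycles:} Fix a rational $\ell$ with $r<\ell<1/\mu$, and put $\gamma=\ell-r\in(0,1)$. Let $N$ be a large integer such that $\gamma N$ is an integer. Time is divided into {\em frames} $0,1,2,\cdots$ of $T=\ell N$ slots. Each frame consists of $N$ {\em cycles}. The first $\gamma N$ cycles have $r+1$ slots, and the others have $r$ slots. The source sends zeros in frame $0$.

{\bf Generations:} For $g\geq1$, {\em generation} $g$ consists of the $A_g\leq T$ packets that arrive in frame $g-1$. Let $\PP_g$ be the span of the coding vectors of generations $1$ to $g$, with $\PP_0=\{0\}$. Choose vectors $\z_{g,1},\cdots,\z_{g,T}$, supported on generation $g$, such that any $A_g$ of them are linearly independent. Vandermonde vectors will do when $q\geq T$.

{\bf Indices and heads:} For each receiver, the source marks every index $(g,j)$, $j\in[T]$, as {\em open} or {\em closed}. All indices start open. A closed index will stand for one equation on generation $g$. Generation $g$ is {\em complete} for $d_k$ once frame $g$ has ended and at least $A_g$ of its indices are closed for $d_k$.

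The {\em head} $h_k$ is the first generation that is not complete for $d_k$. It never decreases. During frame $g$ we have $h_k\leq g$, and we say that $d_k$ is {\em behind} if $h_k<g$.

{\bf Stored vectors:} Cycle $j$ of frame $g$ leaves a stored vector $\w_{g,j}$ and an {\em overhearing set} $S_{g,j}\subseteq[K]$. For the spare indices $j>N$ we put $\w_{g,j}=\z_{g,j}$.

\algtop{Cycle $j$ Of Frame $g$}
\begin{algorithmic}[1]
\STATE Set $\vv\leftarrow\z_{g,j}$ and $S\leftarrow\emptyset$.
\FOR{each slot $i=1,2,\cdots$ of the cycle}
\STATE For each $k\in S$, run {\sc Index Selection}. Let $S'$ be the set of those $k$ for which it returns an index $(h_k,j_k)$.
\STATE Set $\vv\leftarrow\vv+\sum_{k\in S'}c_k\w_{h_k,j_k}$, with coefficients given by Lemma~\ref{lem:decode}.\label{line:mix}
\STATE Send $\vv$. Let $S_{\rm rx}$ be the set of receivers that hear it.
\STATE For each $k\in S_{\rm rx}\setminus S$, close $(g,j)$ for $d_k$.\label{line:first}
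\STATE For each $k\in S_{\rm rx}\cap S'$, close $(h_k,j_k)$ for $d_k$.\label{line:repeat}
\STATE Set $S\leftarrow S\cup S_{\rm rx}$ and update the heads.
\STATE If $i=r$, store $\w_{g,j}\leftarrow\vv$ and $S_{g,j}\leftarrow S$.
\ENDFOR
\end{algorithmic}
\algbot

\algtop{Index Selection For $k\in S$ In Slot $i$}
\begin{algorithmic}[1]
\STATE Form a {\em label} $J$ from $S\setminus\{k\}$ by adding each element of $[K]\setminus S$ independently with probability $1-p^{r-i+1}$.
\STATE If $d_k$ is not behind, return nothing.
\STATE If some $(h_k,j')$ with $j'\leq N$ is open for $d_k$ and has $S_{h_k,j'}=J$, return it. We call such an index a {\em match}.
\STATE Otherwise, if $J=\emptyset$, return any $(h_k,j')$ that is open for $d_k$.\label{line:fallback}
\STATE Otherwise return nothing.
\end{algorithmic}
\algbot

Line~\ref{line:fallback} can always be carried out, because fewer than $A_{h_k}\leq T$ indices of the head are closed.

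\vspace{.15cm}
\noindent{\em An illustrative example:} Let $K=3$ and $r=1$, and consider a cycle of two slots. Suppose $\z$ reaches $d_1$ and $d_2$, and both are behind. Their labels are $\{2\}$ and $\{1\}$. The source takes a vector $\w$ of generation $h_1$ that $d_1$ missed and $d_2$ heard. It also takes a vector $\w'$ of generation $h_2$ with the roles reversed. It then sends $\z+c_1\w+c_2\w'$. From this, $d_1$ extracts $\w$ and $d_2$ extracts $\w'$. For $d_3$ the packet is as good as $\z$, because $d_3$ will decode both older generations before it turns to the current one.

\subsection{Properties Of The Scheme}

Line~\ref{line:mix} adds only vectors from earlier generations. By induction,
\begin{align}
\vv,\ \w_{g,j}\in\z_{g,j}+\PP_{g-1}\label{eq:triangular}
\end{align}
in cycle $j$ of frame $g$.

\begin{definition}
A vector is {\em non-interfering} for $d_k$ if it lies in $\Omega_k+\PP_{h_k}$.
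\end{definition}

This is the notion of \cite{Wang10}, with the fixed message space of $d_k$ replaced by the moving prefix $\PP_{h_k}$. The next two lemmas are the counterparts of the two PE invariants of that paper.

\begin{lemma}\label{lem:noninterfering}
In Line~\ref{line:mix}, the previous vector $\vv$ and all the added vectors $\w_{h_k,j_k}$ are non-interfering for every receiver in $S$.
\end{lemma}

\begin{lemma}\label{lem:decode}
If $q>K2^T$, the source can choose the coefficients in Line~\ref{line:mix} causally so that $\PP_{h_k-1}\subseteq\Omega_k$ for all $k$, at all times and for every history.
\end{lemma}

The proofs are in Appendices~\ref{app:noninterfering} and~\ref{app:decode}. By Lemma~\ref{lem:decode}, all generations before the head have been delivered. The indices and heads do not depend on the coefficients, so the delay analysis is a matter of counting.

\subsection{The Intuition Behind The Scheme\label{subsec:intuition}}

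Fix a receiver. Its {\em first} reception in a cycle gives it an equation on the current generation. Any later reception in that cycle is a {\em repeat}, and is meant to give an equation on its head. The mean fraction of cycles that it misses entirely, and its mean number of repeats per slot, are
\[
\alpha=(1-\gamma)p^r+\gamma p^{r+1},\qquad\beta=\mu-\frac{1-\alpha}{\ell}.
\]
We have $\beta>0$, because a positive fraction of the cycles have at least two slots.

{\bf Supply exceeds demand:} When frame $g$ ends, the receiver needs about $(\lambda\ell-1+\alpha)N$ more equations on generation $g$. It has missed about $\alpha N$ cycles, and each of them has left a stored vector. Since $\lambda\ell<1$, there are more such vectors than it needs.

{\bf The labels agree in distribution:} A stored vector can be added only if it is non-interfering for the other members of $S$. The padding in {\sc Index Selection} gives the requested labels the same distribution as the stored overhearing sets. For large $N$, supply therefore exceeds demand for every label, and all members of $S$ can be served together. Pairing channel states in this way is reminiscent of ergodic interference alignment \cite{Nazer12}.

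{\bf The resulting delay:} Almost no reception is wasted, so the backlog is about $\mu p/\eps$, as under ARQ. It is cleared oldest first at rate $\beta$. This suggests a delay of $\mu p/(\beta\eps)$, which we now prove.

\section{Quantifying The Achievable Delays\label{sec:quantify}}

\subsection{The Delivery Delay Of The Streaming PE Scheme\label{subsec:main-proof}}

Fix $\ell$ and a receiver $d_k$, and assume $\lambda\geq\mu-\beta/2$. Let $F_g$ and $R_g$ count the first receptions and the repeats of $d_k$ in frame $g$. Then $F_g+R_g$ is binomial with parameters $(T,\mu)$, and $\EE R_g=\beta T$.

Each repeat carries the label drawn for $d_k$ in that slot. A repeat that occurs while $d_k$ is behind is {\em charged} to the current head. It is {\em effective} if it closes an index, and {\em lost} otherwise. Generation $g$ becomes complete after $(A_g-F_g)^+$ effective repeats.

For $J\subseteq[K]\setminus\{k\}$, let
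\[
\pi(J)=(1-p^r)^{|J|}p^{r(K-1-|J|)}.
\]
Condition on the erasures of $d_k$. In slot $i$ of a cycle, each other receiver is independently absent from the label with probability $p^{i-1}p^{r-i+1}=p^r$. So the label of each repeat has law $\pi$. So does $S_{g,j}$ for each cycle that $d_k$ misses entirely. Variables from different cycles are independent.

We use the following constants, which do not depend on $\lambda$ or $N$:
\begin{align*}
\eta&=(1/\ell-\mu)/2,&\kappa&=\beta\pi(\emptyset)/4,\\
C_0&=2+\lceil1/\kappa\rceil,&C_1&=3C_0+1.
\end{align*}
Choose $\sigma\in(0,\kappa]$ with
\begin{align}
(C_0+1)\sigma<\eta\min_J\pi(J).\label{eq:sigma}
\end{align}
Call frame $g$ {\em good} if the following hold for all $J$:
\begin{itemize}
\item[(G1)] $F_g\leq A_g\leq N-\eta T$ and $R_g\geq\beta T/2$.
\item[(G2)] At least $\pi(J)(N-F_g)-\sigma T$ of the cycles missed by $d_k$ have $S_{g,j}=J$.
\item[(G3)] In any run of $x$ consecutive repeats of $d_k$ within the frame, the number with label $J$ is within $\sigma T$ of $\pi(J)x$.
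\end{itemize}
Otherwise the frame is {\em bad}, and we set $B_g=1$. For a good frame, $B_g=0$.

The tuple $(A_g,F_g,R_g,B_g)$ depends only on the arrivals in frame $g-1$ and on the erasures and label coins in frame $g$. These tuples are therefore i.i.d.\ over $g\geq1$.

We have $\EE F_g=(\mu-\beta)T$, $\EE A_g=\lambda T$, and $N-\eta T=(\mu+\eta)T$. Thus each of the conditions can fail only if a sum of $O(N)$ independent bounded terms deviates from its mean by a constant multiple of $N$. For (G2) and (G3) this is conditional on the erasures of $d_k$, with one term per cycle. Hoeffding's inequality, with a union bound over the labels and the at most $T^2$ runs, gives
\begin{align}
\EE B_g\leq e^{-c'N}\label{eq:bad}
\end{align}
for all large $N$, where $c'>0$. This bound is uniform in $\lambda\in[\mu-\beta/2,\mu)$.

The next lemma shows that a bad frame does only a bounded amount of damage. It holds for every history and is proven in Appendix~\ref{app:loss}.

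\begin{lemma}\label{lem:loss}
Suppose all generations before $m$ are complete for $d_k$ at the end of frame $m$. Then for every $f>m$, at most $C_1T\sum_{i=m}^fB_i$ repeats are lost in frames $m+1$ to $f$.
\end{lemma}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:upper}]
Fix $g,L\geq1$, and suppose that $h_k\leq g$ at the end of frame $g+L$. Let $m\leq g$ be the largest index such that all generations before $m$ are complete at the end of frame $m$. Such an index exists, since $m=1$ qualifies.

By maximality, $d_k$ is behind throughout frames $m+1$ to $g$. By assumption, it is also behind throughout frames $g+1$ to $g+L$. All repeats in these frames are thus charged to generations $m$ to $g$. Lemma~\ref{lem:loss} gives
\begin{align}
\sum_{i=m+1}^{g+L}R_i\leq\sum_{i=m}^g(A_i-F_i)^++C_1T\sum_{i=m}^{g+L}B_i.\label{eq:busy}
\end{align}
By (G1), $(A_i-F_i)^+\leq A_i-F_i+TB_i$. Define
\begin{align*}
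\xi_i&=A_i-F_i-R_i+(C_1+1)TB_i,\\
\zeta_i&=R_i-C_1TB_i,\\
W_g&=(C_1+3)T+\max_{1\leq m'\leq g}\sum_{i=m'}^{g-1}\xi_i.
\end{align*}
Since $R_m\leq T$ and $\xi_g\leq(C_1+2)T$, inequality \eqref{eq:busy} implies $\sum_{i=g+1}^{g+L}\zeta_i\leq W_g$.

Let $L_g$ be the least $L\geq1$ for which this last sum exceeds $W_g$. We have shown that $h_k>g$ at the end of frame $g+L_g$. By Lemma~\ref{lem:decode}, each packet of generation $g$ waits at most $(L_g+2)T$ slots.

Now let $\eps\to0$ and take $N\sim\ln^2(1/\eps)$. Then $\eps T\to0$, and by \eqref{eq:bad}, $\EE B_i$ vanishes faster than any power of $\eps$. Since $A_i$ and $F_i+R_i$ are independent binomial variables,
\begin{align*}
\EE\xi_i&=-(1+o(1))\eps T,\\
\Var\,\xi_i&=(2\mu p+o(1))T,\\
\EE\zeta_i&=(\beta+o(1))T.
\end{align*}
Theorem~\ref{thm:kingman} gives $\EE W_g\leq(\mu p+o(1))/\eps$, uniformly in $g$.

The three objects $W_g$, $A_g$, and $(\zeta_i)_{i>g}$ are independent. As $\zeta_i\leq T$, Wald's identity gives $\EE L_g\leq(\EE W_g+T)/\EE\zeta_1$. The expected total wait of generation $g$ is at most $\lambda T\cdot(\EE L_g+2)T$. Summing over the generations, we find
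\[
D_k\leq\sup_g(\EE L_g+2)T\leq\frac{\mu p+o(1)}{\beta\eps}.
\]
This holds for every $k$, so $\limsup\eps D^*\leq\mu p/\beta$.

Finally let $\ell\uparrow1/\mu$. Then $\alpha=p^r(1-\gamma\mu)$ tends to $r\mu p^r$, and $\beta$ tends to $r\mu^2p^r$. Hence $\mu p/\beta\to c(\mu)$. By convexity $\alpha\geq p^\ell$, so $c(\mu)\leq p^{1-1/\mu}=p^{-p/\mu}$. This is less than $e$ because $\ln(1/p)<\mu/p$.
\end{IEEEproof}

\subsection{The Delivery Delay Of The Newest-First Rule}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:newest}]
Call the pair of slots $(t,t+1)$ {\em aligned} for $d_k$ if slot $t$ reaches $d_k$ alone, no packet arrives in slot $t+1$, and slot $t+1$ reaches $d_k$. This event has probability
\[
\phi=(1-\lambda)\mu^2p^{K-1}.
\]
We claim that if $d_k$ has request $u$ in slot $t$ and the pair is aligned, then $d_k$ has decoded $X_u$ by the end of slot $t+1$.

Suppose it has not done so in slot $t$. The receivers with requests greater than $u$ are the same in both slots, and so are their knowledge spaces. The rule therefore assigns the same coefficients to all packets newer than $X_u$. Thus the two transmitted vectors satisfy
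\[
\vv(t+1)-\vv(t)\in\linsp(\delta_1,\cdots,\delta_u).
\]
After slot $t$, the space $\Omega_k$ contains $\vv(t)$ and $\delta_1,\cdots,\delta_{u-1}$. Hence $\vv(t+1)\in c\,\delta_u+\Omega_k$ for some $c$. The innovation guarantee forces $c\neq0$, which proves the claim.

Suppose $X_j$ arrives in slot $t$, and consider
\[
\dim\left(\linsp(\delta_1,\cdots,\delta_j)+\Omega_k\right)-\dim\Omega_k.
\]
This quantity equals $Q_k(t-1)+1$ when $X_j$ arrives, never increases, and vanishes exactly when $X_j$ is delivered. While it is positive, the request of $d_k$ is at most $j$, so each aligned pair lowers it by at least one.

The pairs $(t,t+1),(t+2,t+3),\cdots$ are aligned independently of each other, of $a(t)$, and of $Q_k(t-1)$. The expected wait of $X_j$ is therefore at most $2(\EE Q_k(t-1)+1)/\phi$. Now use $\EE Q_k(t-1)\leq\lambda p/\eps=p\rho/(1-\rho)$. The matching lower order is \eqref{eq:arq}.
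\end{IEEEproof}

\subsection{The Decoding Delay Of Instantly Decodable Codes}

The {\em missing set} of a packet is the set of receivers that have not decoded it. Packets with disjoint missing sets can share a slot. If these sets partition $[K]$, the slot is useful to every receiver. Transmitting a packet with missing set $M'$ changes that set to $M\subseteq M'$ with probability
\[
P(M',M)=p^{|M|}\mu^{|M'|-|M|}.
\]
The packing problem is to schedule partitions so that each missing set is served faster than it is produced. The following lemma, proven in Appendix~\ref{app:packing}, does this for all sets other than singletons.

\begin{lemma}\label{lem:packing}
There is a random partition $\Pi$ of $[K]$ such that the numbers $y_M=\prob(M\in\Pi)$ satisfy, for all $M$ with $|M|\geq2$,
\begin{align}
y_M(1-p^{|M|})>\mu1_{\{M=[K]\}}+\!\sum_{M'\supsetneq M}\!y_{M'}P(M',M).\label{eq:packing}
\end{align}
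\end{lemma}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:idnc}]
The source keeps one queue for each non-empty missing set. New packets join queue $[K]$. In each slot the source draws an independent copy of $\Pi$. For every block $M$ with $|M|\geq2$, it takes a packet from queue $M$ if there is one. For every $k$ that lies in none of the missing sets of these packets, it takes a packet from queue $\{k\}$ if there is one. It sends the XOR of all the packets taken. Their missing sets are disjoint, so the scheme is instantly decodable.

Fix $M$ with $|M|\geq2$. Let $E^-$ be the event that $M\in\Pi$ and some member of $M$ hears the slot. For $M\neq[K]$, let $E^+$ be the event that $\Pi$ has a block $M'\supsetneq M$ in which exactly the members of $M$ are erased. This excludes $E^-$. For $M=[K]$, let $E^+$ be the event of an arrival, which precedes the transmission. In both cases the length of queue $M$ obeys
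\[
G_M(t)\leq\left(G_M(t-1)+1_{E^+}-1_{E^-}\right)^+.
\]
The increments $1_{E^+}-1_{E^-}$ are i.i.d.\ over $t$. By \eqref{eq:packing}, their mean is below a negative constant for all $\lambda\leq\mu$. So $G_M$ is dominated by a birth--death chain with a geometric tail, uniformly in $t$ and $\lambda$. For $G=1+\sum_{|M|\geq2}G_M$, we conclude that $\EE G(t)^2\leq C^2$, where $C$ depends only on $K$ and $\mu$.

Fix $k$, and write $\tilde U=\tilde U_k$. Let $I(t)=1$ if $d_k$ hears slot $t$ but decodes nothing, and $I(t)=0$ otherwise. Then
\begin{align}
\tilde U(t)-I(t)=\tilde U(t-1)+a(t)-b_k(t).\label{eq:recursion}
\end{align}
If $I(t)=1$, then queue $\{k\}$ was empty, so $\tilde U(t)\leq G(t-1)$.

We finish with a standard quadratic drift argument; cf.\ \cite{ES12}. Square \eqref{eq:recursion}, and use $\EE(a-b_k)^2=2\lambda p+\eps$ and the Cauchy--Schwarz inequality. Averaging over $t\in[n]$ gives
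\[
\frac{\EE\tilde U(n)^2}{n}+2\eps\avg{\tilde U(t-1)}\leq2\lambda p+\eps+2C\sqrt{\avg{I}}.
\]
In particular $\EE\tilde U(n)=O(\sqrt n)$. Averaging \eqref{eq:recursion} itself then shows that $\avg{I}\to\eps$. Therefore
\[
\lambda\tilde D_k\leq\frac{\lambda p}{\eps}+\frac12+\frac{C}{\sqrt\eps}.
\]
Together with \eqref{eq:arq}, this proves the proposition.
\end{IEEEproof}

\section{Further Discussion\label{sec:discussion}}

\subsection{Field Size And Overhead}

Proposition~\ref{prop:newest} needs $q\geq K$, and Proposition~\ref{prop:idnc} works over $\GF(2)$. Both schemes mix at most $K$ packets at a time, and neither needs to know $\lambda$. The streaming PE scheme chooses its frame length from $\eps$ and uses symbols of $O(\ln^2(1/\eps))$ bits. As in \cite{SSMS17}, we do not count the cost of conveying the coding vectors.

\subsection{Unequal Receivers}

Suppose the receivers have independent erasures with success probabilities $\mu_k$. Let $\mu=\min_k\mu_k$. Using the public seed, $d_k$ can ignore each reception with probability $1-\mu/\mu_k$. The upper bounds of Propositions~\ref{prop:upper} to~\ref{prop:idnc} then hold with this $\mu$, which is the multicast capacity.

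\subsection{The Remaining Gaps}

The table evaluates our bounds on the limiting values of $(\mu-\lambda)D^*$. Each column applies to all $K\geq2$.

\begin{center}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
$\mu$&0.1&0.25&0.5&0.75&0.9\\
\hline
Lower bound&0.9&0.75&0.5&0.25&0.125\\
Upper bound&2.58&2.37&2&1.33&1.11\\
\hline
\end{tabular}
\end{center}

We have not determined the exact constant for in-order delivery. Also, although the constant in Proposition~\ref{prop:upper} is independent of $K$, our proof does not give convergence that is uniform in $K$. A frame must contain all $2^{K-1}$ labels, so the bound takes effect only when $\eps$ is exponentially small in $K$. The optimal delay when $K$ grows together with $1/\eps$ remains open. Finally, we do not claim that the factor $p^{-(K-1)}$ in Proposition~\ref{prop:newest} is tight for the newest-first rule.

\section{Conclusion\label{sec:conclusion}}

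With feedback, a stream can be broadcast to any number of receivers at any rate below capacity, with an in-order delay of the same order as that of single-receiver ARQ. The rule of \cite{SSM09} already attains this order, as conjectured. A packet evolution scheme attains it with a leading constant below $e$, whatever the number of receivers. When order does not matter, XOR operations alone attain the single-receiver constant.

\appendices

\section{A Proof Of Lemma~\ref{lem:noninterfering}\label{app:noninterfering}}

The spaces $\Omega_l+\PP_{h_l}$ only grow, so a vector that is non-interfering for $d_l$ stays so. We prove by induction on time that the current $\vv$ is non-interfering for all $l\in S$, and that each stored $\w_{g,j}$ with $j\leq N$ is non-interfering for all $l\in S_{g,j}$.

At the start of a cycle, $S$ is empty and there is nothing to prove about $\vv$. Consider Line~\ref{line:mix}, a vector $\w_{h_k,j_k}$ added there, and some $l\in S$.

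{\bf Case 1:} $l=k$. The vector lies in $\PP_{h_k}$, by \eqref{eq:triangular} or by the definition of the spare vectors.

{\bf Case 2:} $l\neq k$. Then $l$ belongs to the label $J$ of $d_k$. So $J\neq\emptyset$, and the selected index is a match. Hence $l\in S_{h_k,j_k}$, and the induction hypothesis applies.

All the summands, and therefore the new $\vv$, are non-interfering for every $l\in S$. A receiver that joins $S$ after the transmission has $\vv$ in its knowledge space. Storing a pair $(\vv,S)$ preserves the hypothesis. This completes the induction, and the lemma was proven along the way.\hfill$\blacksquare$

\section{A Proof Of Lemma~\ref{lem:decode}\label{app:decode}}

For each receiver $d_k$ and generation $g$, the source maintains a list $\uu_1,\cdots,\uu_T$ in the $A_g$-dimensional space $\PP_g/\PP_{g-1}$, with the following properties:
\begin{itemize}
\item[(a)] Any $A_g$ entries are linearly independent.
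\item[(b)] If $(g,j)$ is open for $d_k$, then $\uu_j$ is the class of $\z_{g,j}$.
\item[(c)] If $(g,j)$ is closed for $d_k$, then $\uu_j$ is the class of a vector in $\Omega_k\cap\PP_g$.
\end{itemize}
If generation $g$ is complete, then (a) and (c) give $\PP_g\subseteq\Omega_k+\PP_{g-1}$. Applying this to $g=1,\cdots,h_k-1$ proves the lemma. It remains to maintain the lists. Initially they consist of the classes of the $\z_{g,j}$.

{\bf Case 1:} An index is closed in Line~\ref{line:first}. By \eqref{eq:triangular}, the received vector has the class of $\z_{g,j}$. The list needs no change.

{\bf Case 2:} An index is closed in Line~\ref{line:repeat}. Fix $k\in S'$ and write $h=h_k$. Since $d_k$ is behind, $A_h\geq1$. By Lemma~\ref{lem:noninterfering}, before the transmission there are vectors $\y$ and $\y_l$ in $\PP_h$ that are congruent, modulo $\Omega_k$, to the previous $\vv$ and to $\w_{h_l,j_l}$, for $l\in S'$. We take $\y_k=\w_{h,j_k}$, whose class is $\uu_{j_k}$ by (b) and \eqref{eq:triangular}.

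If $d_k$ hears the slot, then
\[
\y+\sum_{l\in S'}c_l\y_l\in\Omega_k\cap\PP_h,
\]
and we replace $\uu_{j_k}$ by the class of this vector. Properties (b) and (c) continue to hold. Property (a) continues to hold if the new class avoids every hyperplane spanned by $A_h-1$ of the other entries.

There are at most $2^T$ such hyperplanes. By (a), the class of $\y_k$ lies in none of them. For each hyperplane and each choice of the other coefficients, exactly one value of $c_k$ is therefore forbidden. Over all $k\in S'$, the forbidden coefficient vectors form a fraction at most $K2^T/q<1$. The source picks any other coefficient vector. This choice is made before the transmission and works for every $S_{\rm rx}$.\hfill$\blacksquare$

\section{A Proof Of Lemma~\ref{lem:loss}\label{app:loss}}

We consider only the repeats in frames $m+1$ to $f$. They can be charged only to generations $m$ to $f-1$, and no earlier repeat is charged to any of these. Say that a generation is {\em served} in a frame if a repeat in that frame is charged to it. Since the head never decreases, the repeats charged to one generation are consecutive.

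{\bf Step 1: A generation is served in at most $C_0$ good frames.} By (G1) and (G3), a good frame has at least $\pi(\emptyset)\beta T/2-\sigma T\geq\kappa T$ repeats with label $\emptyset$. A charged repeat with this label is always effective. A generation is charged with all the repeats of each frame strictly between the first and last frames in which it is served. It has at most $T$ effective repeats, so at most $1/\kappa$ of those intermediate frames are good.

Call generation $g$ {\em spoiled} if frame $g$ is bad or if $g$ is served in a bad frame.

{\bf Step 2: An unspoiled generation $g$ loses no repeat.} Suppose that the $x$-th repeat charged to $g$ is the first one for which no match exists, and let $J$ be its label. Each of the previous $x-1$ repeats closed a match for its own label. The generation is still incomplete, so (G1) gives
\[
x\leq A_g-F_g\leq N-F_g-\eta T.
\]
By Step~1, these $x$ repeats form at most $C_0$ runs, each inside a good frame. By (G3) and \eqref{eq:sigma}, the number of them with label $J$ is at most
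\[
\pi(J)x+C_0\sigma T<\pi(J)(N-F_g)-\sigma T.
\]
By (G2), the right side is a lower bound on the number of matches for $J$ that were open when frame $g$ ended. One of them is thus still open, which is a contradiction.

{\bf Step 3: Counting.} A frame with a lost repeat is either bad, or good and serves a spoiled generation. If a generation is served in both a good frame and a bad frame $i$, it is charged with the first or the last repeat of frame $i$. So each bad frame $i\in\{m,\cdots,f\}$ spoils at most three generations that are served in a good frame: these two, and generation $i$ itself.

By Step~1, at most $(1+3C_0)\sum_{i=m}^fB_i$ frames contain a lost repeat. Each contains at most $T$ of them.\hfill$\blacksquare$

\section{A Proof Of Lemma~\ref{lem:packing}\label{app:packing}}

{\bf Step 1: The balanced rates.} After a packet has been sent $t$ times, each receiver independently lacks it with probability $p^t$. For $M\neq\emptyset$, and with $0^0=1$, let
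\[
x_M=\mu\sum_{t\geq0}p^{t|M|}(1-p^t)^{K-|M|}.
\]
This is $\mu$ times the expected number of visits to $M$ by the Markov chain with kernel $P$ started at $[K]$. It is the multicast analogue of the count of logical time slots in \cite{Wang10}. Hence
\[
x_M=\mu1_{\{M=[K]\}}+\sum_{M'\supseteq M}x_{M'}P(M',M).
\]
So $y_M=x_M$ satisfies \eqref{eq:packing} with equality.

{\bf Step 2: A random expansion of $1$.} We construct random non-negative integers $n_0,n_1,\cdots$ with
\begin{align}
\EE n_t=\mu\ \text{ for all }t,\qquad\sum_{t\geq0}n_tp^t=1\ \text{ a.s.}\label{eq:expansion}
\end{align}
Define remainders by $s_0=1$ and $s_{t+1}=(s_t-n_t)/p$. We will keep $0\leq n_t\leq s_t$ and $\EE n_t=\mu$, so that $\EE s_t=1$ for all $t$.

Let $n_0$ be Bernoulli with mean $\mu$. If $n_0=1$, all later remainders vanish. Hence $\prob(s_t>0)\leq p$ for $t\geq1$, and
\[
\EE\lfloor s_t\rfloor\geq\EE s_t-\prob(s_t>0)\geq\mu.
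\]
Using an independent coin, let $n_t=\lfloor s_t\rfloor$ with probability $\mu/\EE\lfloor s_t\rfloor$, and let $n_t=0$ otherwise. Then $\EE n_t=\mu$, as required.

The remainders are non-negative, so $\sum_tn_tp^t\leq1$. This sum has mean $\mu/(1-p)=1$, which proves \eqref{eq:expansion}.

{\bf Step 3: The partition.} We use Kingman's paintbox construction \cite{Kingman78}. Cut $[0,1]$ into intervals, $n_t$ of them of length $p^t$ for each $t$. Give each receiver an independent uniform point of $[0,1]$. Let $\Pi_0$ group together the receivers whose points fall in the same interval. Then
\[
\prob(M\in\Pi_0)=\sum_{t\geq0}\EE n_t\cdot p^{t|M|}(1-p^t)^{K-|M|}=x_M.
\]

{\bf Step 4: Strict inequality.} The expected number of intervals is infinite, so there are at least $K$ intervals with positive probability. Thus $\Pi_0$ is the partition into singletons with positive probability.

For $|M|\geq2$, define $v_M>0$ by downward recursion on $|M|$:
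\[
v_M(1-p^{|M|})=1+\sum_{M'\supsetneq M}v_{M'}P(M',M).
\]
For each such $M$, move probability $\theta v_M$ from the partition into singletons to the partition whose only non-singleton block is $M$. This is possible for small $\theta>0$. The resulting random partition $\Pi$ has $y_M=x_M+\theta v_M$ for $|M|\geq2$. The left side of \eqref{eq:packing} now exceeds the right side by $\theta$.\hfill$\blacksquare$

\end{document}
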